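# On the Geodesic Diameters of Centrally Symmetric Convex Bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study whether the geodesic diameter of the boundary of a centrally symmetric convex body $K\subset\mathbb R^n$ is attained by two antipodal points. Schäffer conjectured this in 1967 for lengths measured in the norm whose unit ball is $K$. He proved it for $n\le 3$ and later refuted it in infinite dimension. We show that it fails in every finite dimension $n\ge 4$. We also show that the Euclidean version, which Propp conjectured and Vîlcu proved for $n=3$, fails for every $n\ge4$. In both cases, the counterexamples include polytopes and smooth strictly convex bodies. The main idea is to move both endpoints of several shortest paths at once, along the line that separates their ranges of shortening directions.

## 1 Introduction

Let $K$ be a convex body in $\mathbb R^n$ with $K=-K$, and let $\|\cdot\|$ be a norm on $\mathbb R^n$. For two points $s,t\in\partial K$, the *geodesic distance* $d(s,t)$ is the minimum length, measured in $\|\cdot\|$, of a path from $s$ to $t$ on $\partial K$. Define
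$$D(K)=\max_{s,t\in\partial K}d(s,t),\qquad M(K)=\max_{s\in\partial K}d(s,-s).$$
We call $D(K)$ the *geodesic diameter*. Clearly, $M(K)\le D(K)$. In this paper, we ask whether equality always holds. There are two natural choices of the norm. In the *self-normed case*, $K$ is the unit ball of $\|\cdot\|$. In the *Euclidean case*, $\|\cdot\|$ is the Euclidean norm.

The problem is well understood for $n\le3$. In the self-normed case, Schäffer [12, Conjecture 9.1] conjectured that $M=D$ for every normed space, and he proved this in dimensions two and three. In the Euclidean case, Propp [11] conjectured the equality for $n=3$ in 1996, and Vîlcu [14] proved it. More generally, Nikonorov [7] showed that the diameter of any length metric on the two-sphere with a fixed-point-free isometric involution is attained by a point and its image. This result was used to determine the geodesic diameter of a three-dimensional box [8].

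Much less is known in higher dimensions, because the Jordan curve theorem no longer forces shortest paths to cross. Schäffer's conjecture holds for $L$-spaces and whenever $D=4$ (see [13]). In 1971, Schäffer [13] refuted it with the infinite-dimensional space $C_0((0,1])$, for which $M=2$ and $D=3$. To our knowledge, it has remained open in every finite dimension $n\ge4$.

A related question, raised by Nikonorov [7], is whether his theorem extends to spheres of higher dimension. Podobryaev [10] gave a negative answer on the three-sphere with Berger metrics, and Bettiol and Lauret [4] gave one in all dimensions at least three. These examples are abstract metrics on spheres. We know of no earlier example that is a convex hypersurface.

### 1.1 Our Contributions

We settle both cases. For every $n\ge4$, we construct a norm on $\mathbb R^n$ whose unit ball satisfies $M<D$. This disproves the finite-dimensional form of Schäffer's conjecture. For every $n\ge 4$, we also construct a centrally symmetric polytope with $M<D$ in the Euclidean case. Hence, in both cases the equality holds for all bodies if and only if $n\le3$. The gaps $D-M$ in our examples are very small, and we do not determine how large the ratio $D/M$ can be.

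Both constructions come from an idea in Wang's work on geodesic centers of polygonal domains [15]. Wang moves the two endpoints of several equally long shortest paths simultaneously. His *$\pi$-range property* says that, outside a special case, the directions for one endpoint that allow all the paths to be shortened form an open range of size $\pi$. Two such ranges are disjoint only if they have the same bounding line. When the first derivatives vanish, he uses the convexity of the path length functions, which also plays a central role in the work of Bae, Korman, and Okamoto [3]. See O'Rourke and Schevon [9] for an earlier study of multiple shortest paths between diametral points of a polytope.

Wang's lemmas are planar, so we use his method rather than his statements. We arrange two families of shortest paths between a point $o$ and $-o$ whose $\pi$-ranges are opposite. If the endpoints move while staying antipodal, one family becomes shorter. If they move along the common bounding line, which destroys antipodality, both families become longer. In the self-normed case, the gain comes from a slight crease of the boundary. In the Euclidean case, it comes from a slight twist of the facets that the paths cross.

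Section 2 fixes notation and collects basic facts. Section 3 contains the observations behind the constructions. We treat the self-normed case in Section 4 and the Euclidean case in Section 5, and we state the resulting theorem in Section 6.

## 2 Preliminaries

We fix $n\ge4$ and write a point of $\mathbb R^n$ as $p=(x,y,w,v,z)$, where $x,y,w,z\in\mathbb R$ and $v\in\mathbb R^{n-4}$. For $n=4$, the block $v$ is absent. We write $x_p,y_p,\dots$ for the coordinates of $p$, and $e_w,e_z$ for the unit vectors of the $w$- and $z$-axes. The *horizontal part* of $p$ is $h(p)=(x,y,w,v)$. We use $|\cdot|$ for the Euclidean norm.

**Two known facts.** We will use the following results.

- **(F1)** The unit circle of a normed plane has length at most $8$ in its own norm, with equality only if it is a parallelogram [6,12]; see also [2].
- **(F2)** In the Euclidean case, $\partial K$ has nonnegative curvature in the sense of Alexandrov [1]. Hence it satisfies Toponogov's comparison [5, Chapter 10]: if shortest paths from $o$ to $a$ and from $o$ to $b$ form an angle $\theta$ at $o$, then
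$$d(a,b)^2\le d(o,a)^2+d(o,b)^2-2\,d(o,a)\,d(o,b)\cos\theta.$$

**Continuity.** We say that bodies $K_j$ *converge* to $K$ if their gauge functions converge pointwise, and hence uniformly on bounded sets. The following lemma is standard; for the self-normed case, compare [12]. We include a proof that covers both cases.

**Lemma 1.**

1. *Every path that joins $s,t\in\partial K$ and avoids the interior of $K$ has length at least $d(s,t)$.*
2. *Suppose $K_j\to K$ and $\|\cdot\|_j\to\|\cdot\|$, and let $d_j$ be the corresponding geodesic distances. If $s_j,t_j\in\partial K_j$ converge to $s,t$, then $d_j(s_j,t_j)\to d(s,t)$. In particular, $D$ and $M$ are continuous.*

**Proof:** For (1), first assume that the norm is strictly convex. Among the paths from $s$ to $t$ that avoid the interior of $K$, take a shortest one. Any maximal subarc outside $K$ is locally straight, so it is a segment. Its endpoints are in $K$, so it lies in $K$, a contradiction. Hence the path lies on $\partial K$. For a general norm, apply this to $\|\cdot\|+\eta|\cdot|$ and let $\eta\to0$.

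For (2), extend a shortest path from $s$ to $t$ on $\partial K$ by the segments $\overline{s_js}$ and $\overline{tt_j}$. After scaling by a suitable factor $\lambda_j\ge1$ with $\lambda_j\to1$, this path avoids the interior of $K_j$. Join its ends radially to $s_j$ and $t_j$. By (1), $\limsup d_j(s_j,t_j)\le d(s,t)$.

Conversely, by the Arzelà–Ascoli theorem, every subsequence of shortest paths from $s_j$ to $t_j$ has a further subsequence that converges to a path on $\partial K$. Length is lower semicontinuous, so $\liminf d_j(s_j,t_j)\ge d(s,t)$. The last assertion follows by compactness. $\square$

## 3 Observations

Consider a curve $u(\sigma)$ on $\partial K$ with $u(0)=o$. We move the endpoints of our paths to $u(\sigma)$ and $-u(\tau)$, so the antipodal pairs are those with $\sigma=\tau$. In both constructions, there are two families of paths, with lengths
$$f_1(\sigma,\tau)=L-\beta(\sigma+\tau)+\psi(\sigma,\tau),\qquad f_2(\sigma,\tau)=f_1(-\sigma,-\tau),\tag{1}$$
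where $\beta>0$ and $\psi$ is a small correction with $\psi(0,0)=0$.

If we ignore $\psi$, the directions of the $(\sigma,\tau)$-plane that shorten $f_1$ form the open $\pi$-range $\sigma+\tau>0$. Those that shorten $f_2$ form the opposite $\pi$-range. The antipodal directions lie inside these ranges. On their common *bounding line* $\sigma+\tau=0$, the sign of $\psi$ decides.

**Observation 1.** *Suppose $\psi(\sigma,\sigma)<2\beta|\sigma|$ and $\psi(\sigma,-\sigma)>0$ for all small $\sigma\ne0$. Then, for all small $\sigma\neq 0$,*
$$\min_i f_i(\sigma,\sigma)<L<\min_i f_i(\sigma,-\sigma).$$

**Proof:** One of the values $f_i(\sigma,\sigma)$ equals $f_1(|\sigma|,|\sigma|)$, which is less than $L$. The two values $f_i(\sigma,-\sigma)$ are $L+\psi(\sigma,-\sigma)$ and $L+\psi(-\sigma,\sigma)$. $\square$

To turn this into a counterexample, we must prove two global statements. First, no other path is shorter for the chosen pair on the bounding line. Second, every antipodal pair of $\partial K$, on the curve or not, is at distance at most $L$.

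In the Euclidean case, the next lemma will help with the second statement. If $\gamma$ is a path from $o$ to $-o$, let $\gamma^*$ be the path $-\gamma$ traversed backwards. It also runs from $o$ to $-o$.

**Lemma 2.** *In the Euclidean case, let $o\in\partial K$, $L=d(o,-o)$, and $c>0$. Suppose that for every direction $\xi$ of $\partial K$ at $o$, there is a shortest path $\gamma$ from $o$ to $-o$ such that both $\gamma$ and $\gamma^*$ form with $\xi$ an angle of cosine at least $c$. Then $d(a,-a)\le L$ for every $a\in\partial K$ with $d(o,a)\le cL$.*

**Proof:** Let $r=d(o,a)>0$, and let $\xi$ be the initial direction of a shortest path from $o$ to $a$. Choose $\gamma$ for this $\xi$, and let $b$ be its midpoint. Then $-b$ is the midpoint of $\gamma^*$. By (F2), each of $d(a,b)$ and $d(a,-b)$ is at most
$$\sqrt{L^2/4+r^2-crL}\;\le\;L/2-cr+r^2/L\;\le\;L/2.$$
Since $d(a,-b)=d(b,-a)$, the triangle inequality gives $d(a,-a)\le L$. $\square$

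## 4 The Self-Normed Case

Let $m(p)=\max\{|x|,|y|\}$. For $\epsilon\ge0$, define the following seminorms:
$$N_0=\frac{|h(p)|}{1.01},\qquad N_1=|x|+\epsilon|z+w|,\qquad N_2=|y|+\epsilon|z-w|,$$
$$N_3=|z|+\epsilon^3|w|,\qquad N_4=\frac{N_3+\epsilon^2m(p)}{1+\epsilon^2/4}.$$
Their maximum $\|p\|=\max_{0\le i\le4}N_i(p)$ is a norm, and we let $K_\epsilon$ be its unit ball. The map
$$(x,y,w,v,z)\mapsto(y,x,-w,v,z)\tag{2}$$
is an isometry that exchanges $N_1$ and $N_2$. Throughout this section, $\epsilon>0$ is sufficiently small.

The body $K_\epsilon$ is nearly a prism. The seminorms $N_1$ and $N_2$ create two slightly cheaper ways to leave its top face. The seminorm $N_3$ puts a crease in that face along $w=0$, and $N_4$ penalizes paths that mix the two ways.

Let $u(\sigma)=(0,0,\sigma,0,1-\epsilon^3|\sigma|)$, which lies on $\partial K_\epsilon$ for small $\sigma$. Define
$$L=2+\frac{\epsilon^2}{2}+2(1-\epsilon^2)(1-\epsilon)=4-2\epsilon-\frac32\epsilon^2+2\epsilon^3.$$
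Let $\ell(p)=\epsilon(z+w)$. The length function of the first family will turn out to be
$$f_1(\sigma,\tau)=2+\frac{\epsilon^2}{2}+(1-\epsilon^2)\big(2-\ell(u(\sigma))-\ell(u(\tau))\big).$$
It has the form (1), with $\beta=(1-\epsilon^2)\epsilon$ and $\psi=\beta\epsilon^3(|\sigma|+|\tau|)$, so Observation 1 applies. The two global statements are the following lemmas, which we prove in Sections 4.1 and 4.2.

**Lemma 3.** *For every $a\in\partial K_\epsilon$, it holds that $d(a,-a)\le L$.*

**Lemma 4.** *Let $s=u(\epsilon^3)$ and $s'=u(-\epsilon^3)$. Then $d(s,-s')\ge L+2(1-\epsilon^2)\epsilon^7$.*

**Corollary 1.** *In the self-normed case, $M(K_\epsilon)<D(K_\epsilon)$ for all sufficiently small $\epsilon>0$.*

Both proofs use the fact that $\max\{N_3(p),N_4(p)\}=1$ is equivalent to
$$|z|+\epsilon^3|w|=1-\epsilon^2\max\{0,\;m(p)-1/4\}.\tag{3}$$

### 4.1 Proof of Lemma 3

We distinguish two cases according to the size of $h(a)$.

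**The case $|h(a)|\ge0.01$.** We first consider $\epsilon=0$, where the norm is $\max\{|h(p)|/1.01,|x|,|y|,|z|\}$. Let $a\in\partial K_0$ with $h(a)\ne0$. Choose a vector $b$ close to $e_w$ such that $z_b=0$ and $h(b)$ is not parallel to $h(a)$.

Near $b$, the norm equals $|h(p)|/1.01$. Moreover, $h$ is injective on the plane spanned by $a$ and $b$. Hence the unit circle of this plane contains an arc of an ellipse, and so it is not a parallelogram. By (F1), its length is less than $8$. The points $a$ and $-a$ divide it into two arcs of equal length, so their geodesic distance on $\partial K_0$ is less than $4$.

Now suppose that the lemma fails for a sequence $\epsilon_j\to0$ and points $a_j\in\partial K_{\epsilon_j}$ with $|h(a_j)|\ge0.01$. We may assume that $a_j$ converges to a point $a\in\partial K_0$, and then $h(a)\ne0$. By Lemma 1, the distances from $a_j$ to $-a_j$ converge to a number less than $4$. Since $L\to4$, this is a contradiction.

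**The case $|h(a)|<0.01$.** Write $a=(x,y,w,v,z)$. Replacing $a$ by $-a$ and applying (2) if necessary, we may assume $z>0$ and $w\ge0$. Since $N_0,N_1,N_2$ are less than $1$ at $a$, Equation (3) gives $z=1-\epsilon^3w$. Hence $\ell=\ell(a)$ satisfies $\epsilon\le\ell\le2\epsilon$.

Let $\kappa=\epsilon^2(3/4-\ell)/(1-\epsilon^3)$, so that $0<\kappa\le\epsilon^2$. Define
$$a_\pm=(\pm\tfrac14,\,y,\,w,\,v,\,z),\qquad p_\pm=(\pm(1-\ell),\,y,\,w+\kappa,\,v,\,z-\kappa),\qquad b=(1,0,0,0,0).$$
We consider the polygonal path
$$a,\quad a_+,\quad p_+,\quad b,\quad -p_-,\quad -a_-,\quad -a.$$

We first check that the path lies on $\partial K_\epsilon$. By the choice of $\kappa$,
$$N_3(p_\pm)=1-\epsilon^2(3/4-\ell),\qquad N_4(p_\pm)=N_1(p_\pm)=1.$$
Also, $|h(p_\pm)|^2\le1+0.02^2<1.01^2$ and $N_2(p_\pm)<1$. Hence $\|p_\pm\|=1$, and clearly $\|a_\pm\|=\|b\|=1$. So the path lies in $K_\epsilon$. On each segment, one of the seminorms is identically $1$:

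- $N_3$ on $\overline{aa_\pm}$,
- $N_4$ on $\overline{a_\pm p_\pm}$,
- $N_1$ on the two segments incident to $b$.

Thus the path lies on $\partial K_\epsilon$.

Next we compute its length. We have $\|a_\pm-a\|=1/4\mp x$. The vector $p_\pm-a_\pm$ equals $(\pm(3/4-\ell),0,\kappa,0,-\kappa)$. Its largest seminorm is $N_1$, which equals $3/4-\ell$.

The vectors $p_+-b$ and $p_-+b$ equal $(\mp\ell,y,w+\kappa,v,z-\kappa)$. For these vectors, $N_0,N_1,N_2$ are less than $0.1$. We also have $N_4\le N_3$, because $m\le N_3/4$. So both vectors have norm $1-\epsilon^2(3/4-\ell)$.

The total length is therefore
$$\frac12+2\Big(\frac34-\ell\Big)+2-2\epsilon^2\Big(\frac34-\ell\Big)=2+\frac{\epsilon^2}{2}+2(1-\epsilon^2)(1-\ell).$$
Since $\ell\ge\epsilon$, this is at most $L$. The lemma follows. $\square$

### 4.2 Proof of Lemma 4

Let $L^+=L+2(1-\epsilon^2)\epsilon^7$. Note that
$$L^+=f_1(\epsilon^3,-\epsilon^3)=4-2\epsilon-\tfrac32\epsilon^2+O(\epsilon^3).$$

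Let $W$ be the closed set of points of $\partial K_\epsilon$ at which $\max\{N_0,N_1,N_2\}=1$. Neither $s$ nor $-s'$ is in $W$. Every point of $\partial K_\epsilon\setminus W$ satisfies (3). Since $m\le1$ and $|w|\le1.01$ on $K_\epsilon$, such a point has
$$|z|\ge1-\tfrac34\epsilon^2-2\epsilon^3.\tag{4}$$

Consider any path from $s$ to $-s'$ on $\partial K_\epsilon$. Since $z$ changes sign along the path, the path meets $W$. Let $p$ be its first point in $W$, and let $-q$ be its last point in $W$. By continuity, both $p$ and $q$ satisfy (3) and (4), and $z_p,z_q>0$. The length of the path is at least
$$\Lambda=\|p-s\|+\|p+q\|+\|q-s'\|.$$
It suffices to prove $\Lambda\ge L^+$.

We assign to $p$ a *type* $i\in\{0,1,2\}$ such that $N_i(p)=1$, and we do the same for $q$. At $s$ and $s'$, we have $N_0\le\epsilon^3$ and $N_1,N_2\le\epsilon+\epsilon^4$. Hence
$$\|p-s\|\ge\begin{cases}1-\epsilon^3&\text{if $p$ has type $0$,}\\ 1-\epsilon-\epsilon^4&\text{for every type,}\end{cases}\tag{5}$$
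and the same bounds hold for $\|q-s'\|$.

Suppose $p$ has type $1$. Then $|x_p|\ge1-3\epsilon$. Since $|h(p)|\le1.01$, it follows that $|y_p|,|w_p|\le0.2$. In particular, $z_p+w_p>0$, and so
$$m(p)=|x_p|=1-\ell(p).\tag{6}$$
The same holds for $q$, and type $2$ is symmetric by (2). There are three cases.

**The case where $p$ or $q$ has type $0$.** By (4), $\|p+q\|\ge z_p+z_q\ge2-O(\epsilon^2)$. With (5), we obtain $\Lambda\ge4-\epsilon-O(\epsilon^2)>L^+$.

**The case where one point has type $1$ and the other has type $2$.** Here $m(p+q)\ge1-3\epsilon-0.2\ge3/4$. By (4),
$$\|p+q\|\ge N_4(p+q)\ge\frac{2-\frac32\epsilon^2-4\epsilon^3+\frac34\epsilon^2}{1+\epsilon^2/4}=2-\frac54\epsilon^2-O(\epsilon^3).$$
With (5), we obtain $\Lambda\ge4-2\epsilon-\frac54\epsilon^2-O(\epsilon^3)>L^+$.

**The case where both have type $1$ or both have type $2$.** The isometry (2) exchanges the two types, and it exchanges $s$ and $s'$. So we may assume that both points have type $1$.

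*Claim: For either choice of $a\in\{s,s'\}$,*
$$\|p-a\|+z_p+\epsilon^3w_p\;\ge\;1+\frac{\epsilon^2}{4}+(1-\epsilon^2)(1-\ell(a)),\tag{7}$$
*and the same holds with $q$ in place of $p$.*

To prove the claim, let $\Delta=\ell(p)-\ell(a)$. Since $x_a=0$, we have $\|p-a\|\ge N_1(p-a)=|x_p|+|\Delta|$. By (3) and (6),
$$z_p+\epsilon^3|w_p|=1+\frac{\epsilon^2}4-\epsilon^2|x_p|,\qquad |x_p|=1-\ell(a)-\Delta.$$
Hence the left side of (7) minus its right side is at least
$$|\Delta|-(1-\epsilon^2)\Delta-\epsilon^3(|w_p|-w_p).\tag{8}$$

If $w_p\ge0$, then (8) is clearly nonnegative. Suppose $w_p<0$. Since $|x_p|\ge3/4$, Equation (3) gives $z_p\le1-\epsilon^2/2$. Also, $z_a+w_a\ge1-2\epsilon^3$. Therefore,
$$\Delta\le\epsilon\,(w_p-\epsilon^2/2+2\epsilon^3)\le\epsilon w_p<0.$$
So (8) is at least $\epsilon|w_p|-2\epsilon^3|w_p|\ge0$. The argument for $q$ is identical, and the claim is proved.

Finally,
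$$\|p+q\|\ge N_3(p+q)\ge(z_p+\epsilon^3w_p)+(z_q+\epsilon^3w_q).$$
Applying (7) to the pairs $(p,s)$ and $(q,s')$, we obtain
$$\Lambda\ge2+\frac{\epsilon^2}{2}+(1-\epsilon^2)\big(2-\ell(s)-\ell(s')\big)=L^+.$$
This proves the lemma. $\square$

## 5 The Euclidean Case

In this section, all lengths are Euclidean. Our polytope is a long tube closed by two caps. Each cap has a sharp edge in the $w$-direction, along which we will move the endpoints.

**The cap.** Let $\lambda(p)=\max\{|x|,|y|,\|v\|_\infty/2\}$. For $\alpha>0$, consider the conical surface
$$Q=\{(x,y,v,z):z=-\alpha\lambda\}\subset\mathbb R^{n-1}.$$
Its section at $z=-1$ is the boundary of a box of dimension $n-2\ge2$ whose sides have length at most $4/\alpha$. The intrinsic diameter of this section tends to $0$ as $\alpha\to\infty$, and radial projection to the unit sphere does not increase its lengths. So we can fix $\alpha$ such that any two rays of $Q$ form an intrinsic angle of at most $\pi/3$.

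Let $\eta$ be the polygonal path in the $xz$-plane with vertices
$$(0,0),\quad(1/2,-\alpha/2),\quad(1,-3\alpha/2),\quad(1,-2\alpha).$$
Let $b_0$ be its length, and let $R=b_0+1$. Define the polyhedron
$$C_0=\{p:\ z\le-\alpha\lambda,\quad z\le\alpha/2-2\alpha\lambda,\quad\lambda\le1,\quad|w|\le R\}.$$
The three segments of $\eta$ lie in the following facets of $C_0$:
$$F:\ z+\alpha x=0,\qquad B:\ z+2\alpha x=\alpha/2,\qquad G:\ x=1.$$

The isometry $S(x,y,w,v,z)=(-y,x,-w,v,z)$ has order four and preserves $C_0$. For small $\epsilon>0$, we obtain $C_\epsilon$ by tilting four facets. We replace the inequality of $B$ by
$$z+2\alpha x+\epsilon(y+w)\le\alpha/2,$$
and we replace the inequality of $S^kB$ by the image of this inequality under $S^k$, for $k=1,2,3$. The path $\eta$ still lies on $\partial C_\epsilon$. The tilting does not affect the part with $z\le-2\alpha$. Let $Z$ be the section of $\partial C_\epsilon$ at $z=-2\alpha$.

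**The polytope.** For $H\ge3\alpha$, define
$$K=(C_\epsilon+He_z)\cap(-C_\epsilon-He_z),\qquad o=He_z,\qquad L=d(o,-o)\ge2H.$$
We keep the names $F,B,G$ for the corresponding facets of $K$.

The polytope $K$ is centrally symmetric and invariant under $S$. So it is also invariant under
$$\rho=-S^2:\ (x,y,w,v,z)\mapsto(x,y,-w,-v,-z).$$
The map $\rho$ commutes with $S$ and preserves $G$. Let $u(\sigma)=o+\sigma e_w$, and note that $\rho(u(\tau))=-u(\tau)$.

We say that a path has *type $0$* if it consists of five segments that lie, in this order, in the facets $F,B,G,\rho B,\rho F$, and if its four inner vertices are in the relative interiors of the ridges between these facets. The images of such paths under $S^k$ have *type $k$*.

**Lemma 5.** *If $\epsilon>0$ is sufficiently small, then for every $H\ge3\alpha$, every shortest path from $o$ to $-o$ has type $k$ for some $k\in\{0,1,2,3\}$.*

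We defer the proof to Section 5.3, and we fix such an $\epsilon$ from now on.

### 5.1 The Bounding Line

Let $\phi$ be the isometry that unfolds the hyperplane of $F$ into that of $B$, and then into that of $G$. Write
$$\phi(u(\sigma))=P+\sigma g,$$
where $g$ is a unit vector with $g_x=0$. The $v$-coordinates of $P$ and $g$ vanish. The quantities $g$, $P_w$, and $P_z-H$ do not depend on $H$.

**Observation 2.** *It holds that $g_y\ne0$ and $-1<g_z<0$.*

**Proof:** Unfolding a facet with outer unit normal $\nu$ into an adjacent facet with outer unit normal $\nu'$ maps a vector $a\perp\nu$ to
$$a-\frac{a\cdot\nu'}{1+\nu\cdot\nu'}(\nu+\nu').$$
The outer unit normals $\nu_1,\nu_2,\nu_3$ of $F,B,G$ are positive multiples of $(\alpha,0,0,0,1)$, $(2\alpha,\epsilon,\epsilon,0,1)$, and $(1,0,0,0,0)$. Applying the formula twice to $e_w$, we get
$$g=e_w-\kappa(\nu_1+\nu_2)+\kappa\theta(\nu_2+\nu_3),$$
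where
$$\kappa=\frac{e_w\cdot\nu_2}{1+\nu_1\cdot\nu_2}>0,\qquad\theta=\frac{(\nu_1+\nu_2)\cdot\nu_3}{1+\nu_2\cdot\nu_3}<1.$$
Therefore,
$$g_y=-\kappa(1-\theta)(\nu_2)_y<0,\qquad g_z=-\kappa\big((\nu_1)_z+(1-\theta)(\nu_2)_z\big)<0.$$
Since $g$ is a unit vector and $g_y\neq0$, we also have $g_z>-1$. $\square$

A path of type $0$ from $u(\sigma)$ to $-u(\tau)$ unfolds to a polygonal path from $P+\sigma g$ to $\rho(P+\tau g)$. So its length is at least $f_1(\sigma,\tau)$, where
$$f_1(\sigma,\tau)^2=(\sigma-\tau)^2g_y^2+\big(2P_w+(\sigma+\tau)g_w\big)^2+\big(2P_z+(\sigma+\tau)g_z\big)^2.\tag{9}$$
The same bound holds for type $2$. For types $1$ and $3$, the bound is $f_2(\sigma,\tau)=f_1(-\sigma,-\tau)$, because $S(u(\sigma))=u(-\sigma)$.

By Lemma 5 and symmetry, there is a shortest path $\gamma_0$ of type $0$ from $o$ to $-o$. It crosses each ridge at a relative interior point, so its unfolding is straight. Thus $L=f_1(0,0)$, and $\gamma_0$ is the only shortest path of its type. Consequently, there are exactly four shortest paths from $o$ to $-o$, namely $\gamma_k=S^k\gamma_0$ for $k=0,1,2,3$.

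The path $\rho\gamma_0$, traversed backwards, is also a shortest path of type $0$, so it equals $\gamma_0$. Since $S^2\rho$ is the central reflection, we obtain $\gamma_k^*=\gamma_{k+2}$, with indices taken modulo $4$.

**Lemma 6.** *For all sufficiently small $\sigma\ne0$, it holds that $d(u(\sigma),-u(-\sigma))>L$.*

**Proof:** As $\sigma\to0$, shortest paths from $u(\sigma)$ to $-u(-\sigma)$ can accumulate only at the paths $\gamma_k$. Hence, for small $\sigma$, such a path is uniformly close to some $\gamma_k$, and it meets the same four ridges in the same order.

A shortest path between two points of one facet is the segment joining them. So our path has type $k$. By (9), its length is at least
$$\min_if_i(\sigma,-\sigma)=\sqrt{L^2+4\sigma^2g_y^2}.$$
This is larger than $L$ by Observation 2. $\square$

### 5.2 The Antipodal Pairs

**Lemma 7.** *If $H$ is sufficiently large, then $d(a,-a)\le L$ for every $a\in\partial K$.*

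**Proof:** Let $\beta$ be the $w$-component of the initial unit tangent of $\gamma_0$. The unfolding $\phi$ takes this tangent to the unit vector in the direction of $\rho P-P$, and it takes $e_w$ to $g$. Hence
$$\beta=-\frac{g_wP_w+g_zP_z}{\sqrt{P_w^2+P_z^2}}\;\longrightarrow\;-g_z\in(0,1)\qquad\text{as }H\to\infty.$$
This is the coefficient $\beta$ of (1). In particular, there is a constant $c>0$ such that $\beta\ge c$ and $\sqrt{1-\beta^2}\ge2c$ for all large $H$.

*Points near $o$.* In a neighborhood of $o$, the surface $\partial K$ is the product of the $w$-axis and the cone $Q$. Let $\xi$ be a unit direction at $o$, with $w$-component $\xi_w$. The initial tangent of $\gamma_k$ has $w$-component $(-1)^k\beta$. Choose $k$ such that $(-1)^k\xi_w\ge0$.

By the choice of $\alpha$, both $\gamma_k$ and $\gamma_k^*=\gamma_{k+2}$ form with $\xi$ an angle whose cosine is at least
$$\beta|\xi_w|+\tfrac12\sqrt{1-\beta^2}\sqrt{1-\xi_w^2}\;\ge\;c\Big(|\xi_w|+\sqrt{1-\xi_w^2}\Big)\;\ge\;c.$$
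By Lemma 2, $d(a,-a)\le L$ whenever $d(o,a)\le cL$.

*The remaining points.* Replacing $a$ by $-a$ if necessary, we may assume $z_a\ge0$. By the previous step, we may also assume $d(o,a)>cL\ge2cH$. Let $A$ be a constant that bounds the intrinsic diameters of $Z$ and of $\partial C_\epsilon\cap\{z\ge-2\alpha\}$. It does not depend on $H$.

For large $H$, we have $2cH>A$, so $a$ lies on the tube, that is, $z_a\le H-2\alpha$. By moving vertically from $a$ to the cap, we see that $d(o,a)\le H-z_a+A$. Hence $z_a<H-2cH+A$.

We can go from $a$ to $-a$ by moving vertically and then within a horizontal section of the tube. For large $H$, this gives
$$d(a,-a)\le2z_a+A<2H-4cH+3A<2H\le L.\qquad\square$$

Lemmas 6 and 7 give the following corollary.

**Corollary 2.** *In the Euclidean case, $M(K)<D(K)$ if $\epsilon>0$ is sufficiently small and $H$ is sufficiently large in terms of $\epsilon$.*

### 5.3 Proof of Lemma 5

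We begin with the untilted cap.

*Claim: Every path on $\partial C_0$ from the origin to $Z$ has length at least $b_0$, and the only such paths of length $b_0$ are $S^k\eta$ for $k=0,1,2,3$.*

Consider a path of length at most $b_0$. It does not reach the facets $|w|=R$. So the $1$-Lipschitz map $p\mapsto(\lambda(p),z_p)$ sends it onto a path that runs along the planar curve $\eta$ from one end to the other. Hence its length is at least $b_0$.

In the case of equality, $\lambda$ is monotone along the path, and the horizontal speed equals the derivative of $\lambda$ almost everywhere. So the horizontal part $h$ traces a path of length $1$ from $0$ to a point with $\lambda=1$. The only points with $\lambda=1$ and $|h|\le1$ are those with $(x,y)\in\{(\pm1,0),(0,\pm1)\}$, $w=0$, and $v=0$. Thus $h$ runs along one of four segments, and the claim follows.

By the claim and the Arzelà–Ascoli theorem, we have the following property.

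> $(*)$ As $\epsilon\to0$, every path on $\partial C_\epsilon$ from the origin to $Z$ of length at most $b_0+o(1)$ is uniformly within distance $o(1)$ of one of the paths $S^k\eta$.

Let $b_\epsilon$ be the minimum length of a path on $\partial C_\epsilon$ from the origin to $Z$. Since $\eta$ lies on $\partial C_\epsilon$, we have $b_\epsilon\le b_0$. By $(*)$ and symmetry, some path of length $b_\epsilon$ is close to $\eta$.

Translate this path by $He_z$, and let $p^*\in G$ be its endpoint. The number $\delta_\epsilon=|h(p^*)-h(\rho p^*)|$ does not depend on $H$, and it tends to $0$ as $\epsilon\to 0$. We join this path to its image under $\rho$ by the segment from $p^*$ to $\rho p^*$, which lies in $G$. With $l=2H-4\alpha$, this gives
$$L\le2b_\epsilon+\sqrt{l^2+\delta_\epsilon^2}.\tag{10}$$

Now let $\gamma$ be any shortest path from $o$ to $-o$. Let $p$ be its first point with $z=H-2\alpha$, and let $q$ be its last point with $z=-H+2\alpha$. The portions of $\gamma$ before $p$ and after $q$ each have length at least $b_\epsilon$. The portion between them has length at least $\sqrt{l^2+|h(p)-h(q)|^2}$. Comparing with (10), we see that
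$$|h(p)-h(q)|\le\delta_\epsilon,$$
and that each of the two end portions has length at most $b_\epsilon+\delta_\epsilon$. These bounds do not depend on $H$.

Let $\bar\eta=\eta+He_z$. By $(*)$, the first portion is close to some $S^k\bar\eta$, and the last portion, traversed backwards, is close to some $\rho S^j\bar\eta$. Since $h(p)$ and $h(q)$ are close, $j=k$. After applying $S^{-k}$, we may assume $k=0$.

Apart from its starting point, $\bar\eta$ lies in the relative interiors of $F,B,G$, except at its two bends. Each bend lies in exactly two facets, and all other inequalities hold there with a margin that stays positive as $\epsilon\to0$. Hence, for small $\epsilon$, the path $\gamma$ meets the relative interiors of the ridges
$$F\cap B,\qquad B\cap G,\qquad G\cap\rho B,\qquad\rho B\cap\rho F$$
in this order.

Consider the sequence formed by $o$, these four crossing points, and $-o$. Any two consecutive points of it lie in a common facet, so $\gamma$ is a segment between them. Therefore $\gamma$ has type $0$, and the lemma is proved. $\square$

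## 6 The Diameter and the Antipodal Distance

By Lemma 1, the inequality $M<D$ persists under small centrally symmetric perturbations of the body. This holds in the self-normed case as well, where the norm changes with the body. Centrally symmetric polytopes are dense among centrally symmetric convex bodies, and so are the smooth strictly convex ones. Combining Corollaries 1 and 2 with the known results for $n\le3$ [7,12,14], we obtain the following theorem.

**Theorem 1.** *Let $n\ge2$. In both the self-normed case and the Euclidean case, the equality $M(K)=D(K)$ holds for every centrally symmetric convex body $K\subset\mathbb R^n$ if and only if $n\le3$. For every $n\ge4$, the bodies with $M(K)<D(K)$ form a nonempty open set, which contains polytopes and smooth strictly convex bodies.*
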